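\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\proofstep}[2]{\par\smallskip\noindent\textbf{Step~#1. #2.}\enspace\ignorespaces}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diam}{\operatorname{diam}}
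\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cN}{\mathcal N}
\newcommand{\ball}{\overline{B}_1}

\begin{document}

\title[Optimal cohomology growth]{Curvature rank and the optimal growth of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold, and let $L$ be a holomorphic line
bundle on $X$ with a smooth Hermitian metric whose curvature has rank at
most $r$ everywhere. We prove that
$h^q(X,\mathcal F\otimes L^p)=O(p^{\min\{r,d\}})$ in all degrees $q$, for
every coherent analytic sheaf $\mathcal F$ with $d$-dimensional support.
This proves the conjecture of Ma--Marinescu--Zelditch and removes the
factor $p^\varepsilon$ from a recent theorem of Qin. The rank and the
signature of the curvature may vary, and $X$ need not be K\"ahler.
The estimate is uniform in the line bundle. As a consequence, Bouche's
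order of growth for powers of two line bundles holds without his foliation
hypothesis. We also obtain the optimal rank bound for metrics with
analytic singularities, with no positivity assumption.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n\ge1$, let $L$ be a
holomorphic line bundle on $X$, and write $L^p=L^{\otimes p}$. For a
coherent analytic sheaf $\mathcal G$ we put
$h^q(X,\mathcal G)=\dim_\C H^q(X,\mathcal G)$. A smooth Hermitian metric
$h$ on $L$, given by $e^{-\phi}$ in a holomorphic frame, has curvature
form $\Theta_{L,h}=i\partial\db\phi$. Demailly's holomorphic Morse
inequalities \cite{Dem85} bound $h^q(X,L^p)$ by $p^n$ times an integral of
$\Theta_{L,h}^n$, with an error $o(p^n)$. When the curvature is degenerate
at every point, only the error remains.

Ma, Marinescu and Zelditch \cite[\S1.2]{MMZ15} conjectured that in this
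case the rank of the curvature replaces $n$ in the exponent. If
$\Theta_{L,h}$ has rank at most $r<n$ everywhere and $E$ is a holomorphic
vector bundle, the conjecture asserts that
\begin{equation}\label{eq:MMZ}
 h^q(X,E\otimes L^p)=O(p^r)\qquad(0\le q\le n).
\end{equation}
Their formulation contains a factor tending to infinity arbitrarily
slowly, and is equivalent to \eqref{eq:MMZ} \cite[Remark~10.2]{Qin26}.

Bouche \cite{Bou91} had proved \eqref{eq:MMZ} under the assumption that
the kernel of the curvature contains the tangent spaces of a smooth
foliation of $X$ of complex codimension $r$. Z.~Wang \cite{Wan17} gave
local versions of his inequalities under the same assumption. Such a
foliation need not exist near the points where the rank drops
\cite[Example~10.3]{Qin26}. In the general case, Qin
\cite[Theorem~A]{Qin26} recently obtained the bound
$O_\varepsilon(p^{r+\varepsilon})$ for every $\varepsilon>0$, with
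coherent coefficients. He proved the bound without loss in the lowest and
highest degrees, and on surfaces.

We prove the conjecture in all degrees and dimensions. Following
\cite{Qin26}, define the \emph{curvature rank} $\crk(L)$ as the minimum,
over smooth metrics $h$, of the maximal rank of $\Theta_{L,h}$ on $X$.

\begin{maintheorem}\label{thm:main}
Let $r=\crk(L)$. If $\mathcal F$ is a coherent analytic sheaf on $X$ whose
support has dimension $d\ge0$, then
\[
 h^q(X,\mathcal F\otimes L^p)=O\bigl(p^{\min\{r,d\}}\bigr)
 \qquad\text{for every }q\ge0 .
\]
\end{maintheorem}

Theorem~\ref{thm:main} follows from an estimate for a single line bundle,
in which only finitely many derivatives of the curvature appear. Fix a
Hermitian form $\omega$ on $X$, and a finite atlas with which to define
$C^k$ norms.

\begin{maintheorem}\label{thm:uniform}
Let $E$ be a holomorphic vector bundle on $X$, let $0\le r\le n$, and put
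$k=4(n-r)+1$. There is a constant $C$ with the following property. Let
$(M,h)$ be a smoothly metrized holomorphic line bundle on $X$ with
\[
 \Theta_{M,h}=p\,\theta+p_0\,\beta,\qquad
 \|\theta\|_{C^k}\le1,\qquad\|\beta\|_{C^0}\le1,
\]
where $p\ge p_0\ge1$ are real numbers and $\theta$ is a smooth closed real
$(1,1)$-form of rank at most $r$ at every point. Then
\[
 h^q(X,E\otimes M)\le C\,p^r p_0^{\,n-r}\qquad(0\le q\le n).
\]
\end{maintheorem}

In particular, if $\crk(L)\le r$ and $L'$ is any holomorphic line bundle,
then
\begin{equation}\label{eq:two-powers}
 h^q(X,E\otimes L^p\otimes L'^{\,p_0})\le Cp^rp_0^{\,n-r}
 \qquad(p\ge p_0\ge1).
\end{equation}
This is the order of growth in the Morse inequalities of \cite{Bou91},
which assume the foliation. The exponents in \eqref{eq:MMZ} and
\eqref{eq:two-powers} are attained for all $n$, $r$ and $q$
(Example~\ref{ex:sharp}). Our constant comes from a compactness argument.
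Unlike Bouche, we do not express it as a curvature integral.

Finally we consider singular metrics. We say that $h$ has \emph{analytic
singularities} if there are a real number $c>0$ and a coherent ideal sheaf
$\mathcal J$ with nowhere dense zero set such that, locally,
$\phi=c\log\sum_j|f_j|^2+\psi$ with $\psi$ smooth and $(f_j)$ generators of
$\mathcal J$. The multiplier ideal $\mathcal I(h^{\otimes p})$ is the sheaf
of holomorphic germs $f$ with $|f|^2e^{-p\phi}$ locally integrable.

\begin{maintheorem}\label{thm:singular}
Let $h$ be a metric on $L$ with analytic singularities, and suppose that
$\Theta_{L,h}$ has rank at most $b$ outside the zero set of $\mathcal J$.
For every holomorphic vector bundle $E$ and every $q$,
\[
 h^q\bigl(X,E\otimes L^p\otimes\mathcal I(h^{\otimes p})\bigr)=O(p^b).
\]
\end{maintheorem}

For semipositive curvature, Qin \cite[Theorem~C]{Qin26} obtained this
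bound on manifolds in Fujiki's class, and with a logarithmic loss on
general $X$. Positivity also leads to bounds of a different kind, with
exponent $n-q$. For these we refer to Berndtsson \cite{Ber02}, Qin
\cite[Theorems~B and~C]{Qin26}, and Chen, Shao, Wang and Zhou
\cite{CSWZ26}.

\subsection*{Outline of the proofs}

As in \cite{Qin26}, and going back to Cartan and Serre \cite{CS53}, we
show that the identity of the Dolbeault complex is homotopic to an operator
which is small on a subspace of low codimension. From \cite{Qin26} we also
take the idea of composing local homotopies over nested covers, on whose
last members the weight of the line bundle is bounded. Two losses occur
there: a power of $p$ in the number of these members, and a power of
$\log p$ in the contribution of each. The proof of
Theorem~\ref{thm:uniform} removes both. It uses none of the estimates of
\cite{Qin26}.

Where $\theta^r\ne0$, the kernel of $\theta$ defines a foliation of real
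codimension $2r$, and a compact set is covered by $O(\delta^{-2r})$ tubes
of width $\delta$ around leaves. On each tube $\theta$ has a potential of
size $O(\delta^2)$. For real analytic $\theta$ we show that, after a
countable decomposition, each piece of the set $\{\theta^r=0\}$ needs only
$O(\delta^{-(2r-1)})$ tubes with the same property. This is an analogue of
Sard's theorem \cite{Sar42}, and it gives
Proposition~\ref{prop:sard}.

For smooth $\theta$ we alternate Taylor approximation and rescaling, in the
manner of Yomdin \cite{Yom87}. The exponent $2r-1$ does not depend on the
degree of the Taylor polynomial, so the gain exceeds the cost of the
approximation. We obtain a tree of charts with $O(p^r)$ terminal vertices,
in which the number of terminal vertices of depth $m$ is at most $Cp^r$
times an exponentially small function of $m$
(Proposition~\ref{prop:tree} and \eqref{eq:count}).

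It remains to make the contribution of a terminal chart depend on its
depth and not on $p$. We use Koppelman kernels on whose support
$|\theta^r|$, truncated from below, changes only by a factor close to one
(Lemmas~\ref{lem:kernel} and~\ref{lem:weight}). Terminal charts of very
different depths then never occur in the same term of the global homotopy.
Theorems~\ref{thm:main} and~\ref{thm:singular} follow from
Theorem~\ref{thm:uniform} by resolution of singularities.

\section{Preliminaries}

\subsection{Notation and conventions}

Let $B_R$ be the open ball of radius $R$ about $0$ in $\C^n$, and put
$\rho=1/(4n+4)$. Throughout
Sections~\ref{sec:sard}--\ref{sec:metric} we assume $1\le r\le n$ and
$k=4(n-r)+1$. A constant is \emph{absolute} if it can be chosen to depend
only on $n$. We write $C_n$ for such constants.

We use two standard facts about a smooth closed real $(1,1)$-form
$\theta$. First, if $\theta$ is defined on $B_R$ and $R'<R$, then
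$\theta=i\partial\db\phi$ on $B_{R'}$ for a real function $\phi$ with
\begin{equation}\label{eq:potential}
 \|\phi\|_{C^0(B_{R'})}\le C\|\theta\|_{C^0(B_R)},\qquad
 \|\phi\|_{C^2(B_{R'})}\le C\|\theta\|_{C^1(B_R)},
\end{equation}
where $C=C(n,R,R')$. This follows from the Poincar\'e and Dolbeault lemmas
with interior estimates. Second, on an open set where $\theta$ has
constant rank $m$, its kernel is integrable and the leaves are complex
submanifolds. Locally $\theta$ is the pullback of a symplectic form by a
submersion $\pi$ to $\R^{2m}$. On each leaf $\phi$ is pluriharmonic and the
derivatives $\partial\phi/\partial z_j$ are holomorphic \cite{BK77}.

\subsection{Reduction to vector bundles}

The following argument is a simpler case of \cite[Lemma~2.1]{Qin26}.

\begin{lemma}\label{lem:reduction}
Theorem~\ref{thm:uniform} implies Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Call a coherent sheaf
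$\mathcal G$ controlled if
$\sum_qh^q(X,\mathcal G\otimes L^p)=O(p^{\min\{r,d\}})$. Sheaves with
support of dimension less than $d$ are controlled. If two terms of a short
exact sequence are controlled, so is the third. Some product of the ideals
of the components of its support annihilates $\mathcal F$. By filtering, we
may thus assume that $\mathcal F$ is a coherent sheaf on a reduced
irreducible subspace $Z$ of dimension $d$.

By Rossi's theorem \cite[Theorem~3.5]{Ros68} and resolution of
singularities \cite{BM97}, there is a proper modification $g:Y\to Z$ with
$Y$ smooth such that $V=g^*\mathcal F/\text{torsion}$ is locally free. The
sheaves $R^jg_*V$ for $j>0$, and the kernel and cokernel of
$\mathcal F\to g_*V$, are coherent with support of dimension less than
$d$. Since $\crk(g^*L)\le\min\{r,d\}$, Theorem~\ref{thm:uniform} gives
$h^q(Y,V\otimes g^*L^p)=O(p^{\min\{r,d\}})$ for all $q$. By the Leray
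spectral sequence $g_*V$ is controlled, and hence so is $\mathcal F$.
\end{proof}

\subsection{Subdivisions and tubes}

A \emph{chart} in an $n$-dimensional complex manifold is a holomorphic
embedding of $B_4$. A \emph{subdivision} of a compact set $K$ is a finite
ordered family of charts $f_i$, together with open sets
$V_i\subset f_i(B_{1/2})$ covering $K$, such that
\begin{equation}\label{eq:order}
 f_j^{-1}\circ f_i\ \text{ is defined and $2$-Lipschitz on $B_1$ whenever }
 i<j\text{ and }V_i\cap V_j\ne\varnothing .
\end{equation}
The \emph{multiplicity} of $f_i$ is
\[
 \mu_i=2^{\#\{j>i\,:\,V_i\cap V_j\ne\varnothing\}} .
\]
Small charts will come first in the order, so they do not affect the
multiplicities of larger ones. With each subdivision we fix functions
$\chi_i\in C_c^\infty(V_i)$ such that $0\le\chi_i\le1$ and $\sum_i\chi_i=1$
near $K$.

Let $K\subset\ball$ be compact. A \emph{family of graphs} for $K$ with
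$e\le2n$ parameters consists of the following data: unitary coordinates
$z=(z',z'')\in\C^a\times\C^{n-a}$, where $0\le a\le n$; a smooth map
$s:U\to\R^e$ on a neighborhood $U$ of $K$; an open ball $D\subset\C^a$
containing the projection of $U$; and holomorphic maps
$g_y:D\to\C^{n-a}$ for $y\in s(U)$. We require
\begin{equation}\label{eq:graphs}
 \|dg_y\|\le1,\qquad |g_y-g_{\tilde y}|\le|y-\tilde y|,\qquad
 x''=g_{s(x)}(x')\quad(x\in K).
\end{equation}

\begin{lemma}[Tubes]\label{lem:tubes}
Given such a family, let $0<\delta\le\ell\le\rho/2$, with $4\ell$ less than
the distance from the projection of $K$ to $\partial D$. Then $K$ has a
subdivision by at most $C_n\ell^{-2a}(1+\diam s(K)/\delta)^e$ charts
\begin{equation}\label{eq:tube}
 f_i(z)=\bigl(x_i'+\ell z',\ g_{s(x_i)}(x_i'+\ell z')+\delta z''\bigr),
 \qquad x_i\in K .
\end{equation}
Each $V_i$ meets at most $C_n$ others, and for all tangent vectors $\xi$,
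\begin{equation}\label{eq:tube-bounds}
 \tfrac12\delta|\xi|\le|df_i(\xi)|\le2\ell|\xi|\ \text{ on }B_4,\qquad
 |d\chi_i(\xi)|\le C_n\Bigl(\frac{|\xi|}{\ell}+\frac{|ds(\xi)|}{\delta}\Bigr)
 \ \text{ on }K .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Psi(x)=(x'/\ell,s(x)/\delta)$ and $c=1/100$. Choose $x_i\in K$ so
that the points $\Psi(x_i)$ form a maximal $c$-separated subset of
$\Psi(K)$. Set
\[
 U'=\{x\in U:|x''-g_{s(x)}(x')|<c\delta\},\qquad
 V_i=\{x\in U':|\Psi(x)-\Psi(x_i)|<2c\}.
\]
The $V_i$ cover $K$. By \eqref{eq:graphs}, a point of $V_i$ equals
$f_i(z)$ with $|z'|<2c$ and $|z''|<3c$. If $V_i$ meets $V_j$, then
$|\Psi(x_i)-\Psi(x_j)|<4c$. In that case $f_j^{-1}\circ f_i-\id$ is
holomorphic and bounded by $8c$ on $B_3$, and Cauchy's inequality gives
\eqref{eq:order}. Both counts follow by comparing volumes in
$\C^a\times\R^e$. The bounds for $df_i$ follow from $\|dg_y\|\le1$. To
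obtain $\chi_i$, pull back by $\Psi$ a partition of unity near $\Psi(K)$
with bounded derivatives, and multiply it by a function in
$C_c^\infty(U')$ equal to one near $K$.
\end{proof}

We call \eqref{eq:tube} a \emph{tube} of width $\delta$, and the image of
$\{z''=0\}$ its \emph{core}. For any $K$ we may take $a=0$, $s(x)=x$,
$g_y=y$ and $\ell=\delta$. This gives a subdivision by at most
$C_n\delta^{-2n}$ \emph{round charts} $z\mapsto x_i+\delta z$ of radius
$\delta$. It remains a subdivision if each round chart is precomposed with
a unitary map.

\section{A Sard theorem for analytic potentials}\label{sec:sard}

Let $\cA$ be the set of functions $G(z,\bar\zeta)$ on $B_4\times B_4$,
holomorphic in $z$ and antiholomorphic in $\zeta$, such that
$G(\zeta,\bar z)=\overline{G(z,\bar\zeta)}$ and $|G|\le1$. By Montel's
theorem $\cA$ is compact for locally uniform convergence. Put
\[
 \theta_G=i\partial\db\,G(z,\bar z),\qquad
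 \cA_r=\{G\in\cA:\theta_G^{r+1}=0\}.
\]
The subset $\cA_r$ is closed. For $x\in B_4$ and a chart $f$ with image in
$B_4$, define
\[
 G^x(z,\bar\zeta)=G(z,\bar\zeta)-G(z,\bar x)-G(x,\bar\zeta)+G(x,\bar x),
 \qquad
 G_f(z,\bar\zeta)=G^{f(0)}\bigl(f(z),\overline{f(\zeta)}\bigr).
\]
The function $G^x$ is the polarization of Calabi's diastasis \cite{Cal53},
which is also used in \cite[\S5]{Qin26}. We have
$\theta_{G_f}=f^*\theta_G$. We call a subset $Y$ of $B_4$ \emph{null} if
\begin{equation}\label{eq:null}
 \frac{\partial G}{\partial z_j}(z,\bar\zeta)
 =\frac{\partial G}{\partial z_j}(z,\bar z)
 \qquad(z,\zeta\in Y,\ 1\le j\le n).
\end{equation}
This condition does not refer to the rank of $\theta_G$, and it passes to
limits.

\begin{lemma}\label{lem:null}
Let $G\in\cA$.
\begin{enumerate}
\item[(a)] On an open set where $\theta_G$ has constant rank, the leaves of
its kernel are null.
\item[(b)] There is an absolute constant $C_0\ge1$ such that
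$|G_f|\le\frac12(C_0\delta)^2$ for every tube $f$ of width $\delta$ whose
core is null.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y$ be a leaf. The differential of
$\partial_{z_j}G(z,\bar\zeta)$ with respect to $\zeta\in Y$ is holomorphic
in $z\in Y$ and antiholomorphic in $\zeta\in Y$. It vanishes for
$z=\zeta$, because $TY=\ker\theta_G$. Hence it vanishes on $Y\times Y$, and
\eqref{eq:null} follows since $Y$ is connected.

(b) Let $Y$ be the core and $x=f(0)$. By \eqref{eq:null} all derivatives
$\partial_{z_j}G^x$ vanish on $Y\times Y$, and by symmetry so do all
$\partial_{\bar\zeta_j}G^x$. As $Y$ is connected and $G^x(x,\bar x)=0$, the
function $G^x$ vanishes to second order on $Y\times Y$. Its second
derivatives are bounded by $C_n$ on $B_2\times B_2$. Every point of
$f(B_4)\subset B_{3/2}$ lies within $4\delta$ of $Y$, so Taylor's formula
gives the bound.
\end{proof}

In the next two lemmas we fix $G\in\cA_r$ and put $\theta=\theta_G$ and
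$Z=\{\theta^r=0\}$. The case $Z=B_4$ is allowed. A \emph{cell} is a
relatively compact subset of $B_4$ which is the image of an open box in
some $\R^j$, $j\ge0$, under a real analytic embedding.

\begin{lemma}[Null foliations of the degenerate set]\label{lem:foliation}
Let $S\subset Z$ be a cell. Outside the zero set of a real analytic
function on $S$ that is not identically zero, $S$ has a real analytic
foliation of real codimension at most $2r-1$ whose plaques are null.
\end{lemma}

\begin{proof}
\proofstep{1}{Pull back the kernel foliation}
Let $m\le r$ be the maximal rank of $\theta$. It is attained on a dense open
subset $\Omega$ of $B_4$. Write $S=\Phi(Q)$ with $Q$ a box. Choose a small
vector $\xi$ such that the image of
\[
 \Gamma:Q\times(-1,1)\longrightarrow B_4,\qquad\Gamma(v,t)=\Phi(v)+t\xi,
\]
meets $\Omega$. Consider the real analytic one-forms
$\Gamma^*(\iota_{\partial_j}\theta)$, where $\partial_j$ runs over the
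$2n$ real coordinate fields. Let $e$ be the maximal dimension of their
span at a point, and let $\alpha\not\equiv0$ be a wedge product of $e$ of
them. The open set $O=\Gamma^{-1}(\Omega)\cap\{\alpha\ne0\}$ is dense.

Near a point of $\Omega$, the form $\theta$ is the pullback of a symplectic
form by a submersion $\pi$ to $\R^{2m}$. The forms
$\iota_{\partial_j}\theta$ span the same space as the components of $d\pi$.
Thus on $O$ the maps $\pi\circ\Gamma$ have rank $e$, and
$\ker\alpha=\ker d(\pi\circ\Gamma)$. In particular $e\le2m\le2r$.

\proofstep{2}{Extend the foliation across $t=0$}
Write $\alpha=t^j\alpha'$, where $\alpha'$ is real analytic and its
coefficients do not all vanish identically on $Q\times\{0\}$. On the open
set $\{\alpha'\ne0\}$, the form $\alpha'$ is decomposable and its kernel is
integrable, since this holds on a dense subset. It defines there a real
analytic foliation $\mathcal G$ of codimension $e$.

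Fix a foliation chart. If a plaque meets $O$, then $\Gamma$ maps a nonempty
open subset of it into a leaf of $\ker\theta$. By Lemma~\ref{lem:null}(a)
and analytic continuation of \eqref{eq:null}, the image of the whole plaque
is null. Such plaques are dense, so by continuity the image of every plaque
is null.

\proofstep{3}{Restrict to $t=0$}
Suppose that $dt\wedge\alpha'$ vanishes at every point of $Q\times\{0\}$.
Then $\mathcal G$ is tangent to this hypersurface. Outside the zeros of
$\alpha'$ it induces a foliation of $Q\times\{0\}$ of codimension
$e-1\le2r-1$.

Otherwise $\mathcal G$ is transverse to $Q\times\{0\}$ outside the zeros of
$dt\wedge\alpha'$, and it induces there a foliation of codimension $e$. We
have to exclude $e=2r$. The form $\Gamma^*\theta^r$ is closed, and its
contraction with any vector tangent to $\mathcal G$ is zero. In a foliation
chart it is therefore pulled back from the space of plaques. It vanishes at
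each point of $Q\times\{0\}$, because $S\subset Z$. By transversality it
vanishes on a nonempty open set. But if $e=2r$, then $m=r$ and
$\pi\circ\Gamma$ is a submersion on $O$. Then $\Gamma^*\theta^r$ has no
zero on the dense set $O$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pieces}
The set $Z\cap\ball$ is a countable union of compact sets, each of which
has a family of null graphs with at most $2r-1$ parameters.
\end{lemma}

\begin{proof}
We prove the assertion for $S\cap Z\cap\ball$, where $S$ is a cell, by
induction on $\dim S$. Let $\varphi\not\equiv0$ be real analytic on $S$.
Each zero of $\varphi$ lies on a smooth hypersurface
$\{\varphi_1=0,\ d\varphi_1\ne0\}$, where $\varphi_1$ is $\varphi$ or one
of its derivatives. So the zero set of $\varphi$ is contained in countably
many cells of smaller dimension, and it is empty if $\dim S=0$. We may
therefore discard such zero sets, and it suffices to treat a neighborhood
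in $S$ of each remaining point.

In particular we may assume $S\subset Z$. By Lemma~\ref{lem:foliation} we
may assume that $S$ is parametrized by a real analytic embedding
$\Phi(y,v)$, where $y\in\R^e$, $e\le2r-1$, and the image of each
$\Phi(y,\cdot)$ is null. We also discard the points where the complex
matrix $\partial\Phi/\partial v$ has less than its maximal rank $a$.

Extend $\Phi$ holomorphically in $(y,v)$ to a small polydisc about a
remaining point. For real $y$, the function
$\partial_{z_j}G(\Phi(y,v),\overline{\Phi(y,\tilde v)})$ is holomorphic in
$v$ and antiholomorphic in $\tilde v$. It is independent of $\tilde v$ when
$v$ and $\tilde v$ are real, hence also when they are complex. Thus the
image of the extended map $\Phi(y,\cdot)$ is null for real $y$.

Choose unitary coordinates in which the image of
$\partial\Phi/\partial v$ at the given point is $\C^a\times\{0\}$. The
holomorphic map $(y,v)\mapsto(y,\Phi(y,v))$ has constant rank $e+a$ near
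this point. By the rank theorem, the image of a small neighborhood is a
graph $z''=g_y(z')$, with $g$ holomorphic in $(y,z')$. For real $y$ the
graph of $g_y$ is null. After shrinking the domain and multiplying the
coordinate $y$ by a large constant, the two inequalities in
\eqref{eq:graphs} hold. Let $s$ be a smooth extension of the coordinate $y$
from $S$ to a small neighborhood of the point in $\C^n$. This gives the
required family for the intersection of $\ball$ with a small compact
neighborhood of the point in $S$.
\end{proof}

A \emph{scaled subdivision} is a subdivision $(f_i)$ of $\ball$ with
$f_i(0)\in\ball$, together with \emph{scales} $0<\tau_i\le1/2$ such that
\begin{equation}\label{eq:scaled}
 c_0\tau_i|\xi|\le|df_i(\xi)|\le\rho|\xi|\quad\text{on }B_4 .
\end{equation}
Here $c_0=1/(2C_0C_2)$, where $C_2\ge1$ is the absolute constant defined at
the beginning of Section~\ref{sec:rescaling}. Note that
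$f_i(B_4)\subset B_{3/2}$.

\begin{proposition}\label{prop:sard}
Let $G\in\cA_r$, $\sigma>2r-1$ and $\varepsilon>0$. There is a scaled
subdivision with $|G_{f_i}|\le\tau_i^2/2$ for all $i$, whose charts can be
labelled good or bad in such a way that $\theta_G^r$ has no zero on the
closure of $f_i(B_4)$ when $f_i$ is good, and
\[
 \sum_{f_i\ \mathrm{bad}}\mu_i\tau_i^\sigma\le\varepsilon .
\]
\end{proposition}

\begin{proof}
Write $\ball=\bigcup_{j\ge1}K_j$, where each $K_j$ is either one of the sets
of Lemma~\ref{lem:pieces} or a compact set disjoint from $Z$. We subdivide
$K_1,K_2,\ldots$ in turn by Lemma~\ref{lem:tubes}, with parameters
$\delta_j\le\ell_j$. In the first case we use tubes around the null graphs
and label them bad. In the second case we use round charts, so small that
their closures avoid $Z$, and label them good. Each chart of stage $j$
receives the scale $C_0\delta_j$, which we take to be at most $1/2$. A
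point is null, so Lemma~\ref{lem:null}(b) bounds $G_{f_i}$ in both cases.
Condition \eqref{eq:scaled} follows from \eqref{eq:tube-bounds}.

We place the charts of stage $j$ before all those of the stages
$1,\ldots,j-1$. Let $N_j$ be the number of the latter. Since they are
finitely many and the new charts have derivative at most $2\ell_j$,
condition \eqref{eq:order} holds for the combined family once $\ell_j$ is
small. The new multiplicities are at most $2^{N_j+C_n}$, and the old ones
do not change. At a bad stage we fix $\ell_j$ first. The contribution of
the stage to the sum is then $O(\delta_j^{\sigma-(2r-1)})$ as
$\delta_j\to0$, and we choose $\delta_j$ to make it at most
$2^{-j}\varepsilon$. The open sets $V_i$ from all stages cover the compact
set $\ball$, so we can stop after finitely many stages.
\end{proof}

\section{Finite jets and rescaling}\label{sec:rescaling}

By Cauchy's inequalities there is an absolute constant $C_1$ such that
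$\|\theta_G\|_{C^k(B_3)}\le C_1-1$ for all $G\in\cA$. Let $\theta$ be a
smooth closed real $(1,1)$-form with $\|\theta\|_{C^k(B_3)}\le C_1$, and
let $f(z)=x+tz$ with $x\in\ball$ and $0<t\le\rho/2$. The Taylor polynomial
of degree $k-1$ of $t^{-2}f^*\theta$ at $0$ is a closed real $(1,1)$-form
with bounded coefficients. It has a real polynomial potential with bounded
degree and coefficients. Hence there is an absolute constant $C_2\ge1$ such
that
\begin{equation}\label{eq:taylor}
 (C_2t)^{-2}f^*\theta=\theta_G+\vartheta,\qquad G\in\cA,\qquad
 \|\vartheta\|_{C^k(B_3)}\le C_nt^k .
\end{equation}
The form $\theta_G$ may have larger rank than $\theta$. We therefore use
Proposition~\ref{prop:sard} on a neighborhood of $\cA_r$.

A \emph{tree of charts} is obtained by repeated subdivision. Each vertex
$\nu$ has a depth $m_\nu$, a chart $\gamma_\nu$, a scale $\tau_\nu$ and a
multiplicity $\mu_\nu$. At the root these are $0,\id,1,1$. A vertex is
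either terminal or carries a scaled subdivision $(f_i)$. In the second case
its children have the data
\[
 m_\nu+1,\qquad\gamma_\nu\circ f_i,\qquad\tau_\nu\tau_i,\qquad\mu_\nu\mu_i .
\]
We write $\theta_\nu=\tau_\nu^{-2}\gamma_\nu^*\theta$.

\begin{proposition}\label{prop:tree}
For every $\Lambda\ge1$ there are constants $C$ and $0<\eta\le1$, and a
finite list of scaled subdivisions, with the following property. Let
$\theta$ be a smooth closed real $(1,1)$-form on $B_4$ with
$\theta^{r+1}=0$ and $\|\theta\|_{C^k(B_3)}\le C_1$. Then there is a
possibly infinite tree, using only subdivisions from the list, such that
\begin{enumerate}
\item[(i)] $\|\theta_\nu\|_{C^k(B_3)}\le C_1$ at every vertex;
\item[(ii)] $|\theta_\nu^r|\ge\eta$ on $B_3$ at every terminal vertex;
\item[(iii)] $\sum_\nu\Lambda^{m_\nu}\mu_\nu\tau_\nu^{2r}\le C$, the sum
being over all vertices.
\end{enumerate}
\end{proposition}

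\begin{proof}
Put $b=2(n-r)+1/4$, so that $2b<k$. Choose $\sigma\in(2r-1,2r)$ with
\begin{equation}\label{eq:sigma}
 b\,(2r-\sigma)>2(n-r).
\end{equation}

\proofstep{1}{Choose finitely many analytic subdivisions}
Apply Proposition~\ref{prop:sard} with $\varepsilon=1/\Lambda$ to each
element of $\cA_r$. The inequalities $\sup|G_{f_i}|<\tau_i^2$, and a
positive lower bound for $|\theta_G^r|$ on the good charts, persist on a
neighborhood of that element in $\cA$. By compactness we obtain an open
neighborhood $\mathscr U$ of $\cA_r$ in $\cA$, a number $0<\eta\le1$ and a
finite list of labelled subdivisions such that, for each $G\in\mathscr U$,
some member of the list satisfies
\begin{equation}\label{eq:list}
 G_i:=\tau_i^{-2}G_{f_i}\in\cA,\qquad
 |\theta_{G_i}^r|\ge2\eta\ \text{ on $B_3$ for good }f_i,\qquad
 \sum_{f_i\ \mathrm{bad}}\Lambda\mu_i\tau_i^\sigma\le1 .
\end{equation}
Let $\tau_*$ be the least scale in this list. Since $\cA\setminus\mathscr U$
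is compact, there is $0<\varepsilon_1\le1$ with the following property. If
$G\in\cA$ and $|\theta_G-\tilde\theta|\le\varepsilon_1$ on $B_3$ for a form
$\tilde\theta$ with $\tilde\theta^{r+1}=0$, then
\begin{equation}\label{eq:near}
 G\in\mathscr U,\qquad|\theta_G^r-\tilde\theta^r|\le\eta\ \text{ on }B_3 .
\end{equation}

\proofstep{2}{Construct one round}
Let $t>0$ be small. Subdivide the root by at most $C_nt^{-2n}$ round charts
of radius $t$, each with scale $C_2t$. Fix one of these children and write
its form as in \eqref{eq:taylor}. For a descendant $\nu$ of this child, let
$m'_\nu,\gamma'_\nu,\tau'_\nu,\mu'_\nu$ denote the data measured from the
child. We construct descendants with
\begin{equation}\label{eq:invariant}
 \theta_\nu=\theta_{G_\nu}+(\tau_\nu')^{-2}(\gamma'_\nu)^*\vartheta,\qquad
 G_\nu\in\cA,\qquad\tau'_\nu\ge\tau_*t^b .
\end{equation}
The map $\gamma'_\nu$ is the identity or sends $B_4$ holomorphically into
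$B_{3/2}$. By Cauchy's inequalities, the last term of the first equation in
\eqref{eq:invariant} has $C^k(B_3)$ norm at most
$C_n\tau_*^{-2}t^{k-2b}$. We take $t$ so small that the $C^k$ norm and the
pointwise norm of this term are at most $\varepsilon_1$. Then
\eqref{eq:invariant} implies (i), and \eqref{eq:near} holds for $G_\nu$ and
$\theta_\nu$.

Start at the fixed child. At a vertex $\nu$ with $\tau'_\nu>t^b$, apply the
subdivision which \eqref{eq:list} provides for $G_\nu$. Its children
satisfy \eqref{eq:invariant}. Good children are declared terminal, and they
satisfy (ii) by \eqref{eq:near}. A bad child with $\tau'\le t^b$ is called
an \emph{end} of the round. At the other bad children we repeat the
procedure. Since all scales are at most $1/2$, the number of vertices of
the round is bounded independently of $\theta$.

\proofstep{3}{Sum over the rounds}
By \eqref{eq:list}, replacing a vertex by its bad children does not
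increase the sum of $\Lambda^{m'}\mu'(\tau')^\sigma$. This sum over the
ends below one round chart is therefore at most one. At an end we have
$(\tau')^{2r}\le t^{b(2r-\sigma)}(\tau')^\sigma$. Summing over the round
charts gives
\[
 \sum_{\nu\ \mathrm{end}}\Lambda^{m_\nu}\mu_\nu\tau_\nu^{2r}
 \le C_n\Lambda\,t^{-2n}\,t^{2r}\,t^{b(2r-\sigma)} .
\]
By \eqref{eq:sigma} we can fix $t$, independently of $\theta$, so that the
right-hand side is at most $1/2$. Add the subdivision by round charts of
radius $t$ to the list.

At each end, $\theta_\nu$ satisfies the hypotheses of the proposition, and
we start a new round there. The vertices of the first round contribute a
bounded amount $C$ to the sum in (iii). Those of the rounds of generation
$j\ge1$ contribute at most $2^{-j}C$. This proves (iii).
\end{proof}

\section{Homotopies of the Dolbeault complex}\label{sec:homotopies}

Let $F$ be a holomorphic vector bundle on $X$, and let
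$\Omega^\bullet=\bigoplus_q\Omega^{0,q}(X,F)$ be the space of smooth forms.
By a \emph{homotopy} we mean any linear operator $T$ of degree $-1$ on
$\Omega^\bullet$. Its \emph{remainder} is
\[
 A=\id-\db T-T\db .
\]
All subspaces of $\Omega^\bullet$ below are graded.

\subsection{From remainders to cohomology}

\begin{lemma}\label{lem:dimension}
Let $\|\cdot\|$ be the supremum norm on $\Omega^\bullet$ for some
continuous Hermitian metrics on $X$ and $F$. If the remainder of a homotopy
satisfies $\|Au\|\le\frac12\|u\|$ for all $u$ of degree $q$ in a subspace
$W$, then $h^q(X,F)\le\codim W$.
\end{lemma}

\begin{proof}
The infimum of the norms of the representatives is a norm on the
finite-dimensional space $H^q(X,F)$, because harmonic projection is
continuous for $\|\cdot\|$. Let $\Sigma$ be its unit sphere. Near each
point of $\Sigma$ we can choose representatives of norm less than $2$ that
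depend affinely on the class. A finite partition of unity gives a
continuous map $u$ from $\Sigma$ to a finite-dimensional space of closed
forms, such that $u(\alpha)$ represents $\alpha$ and $\|u(\alpha)\|<2$.
Replacing $u(\alpha)$ by $(u(\alpha)-u(-\alpha))/2$, we may assume that $u$
is odd. If $h^q(X,F)>\codim W$, the Borsuk--Ulam theorem gives
$\alpha\in\Sigma$ with $u(\alpha)\in W$. Then $Au(\alpha)$ represents
$\alpha$ and has norm less than one, which is impossible.
\end{proof}

\subsection{A local homotopy}

Put $N=\binom nr$. For a holomorphic map $H:B_3\to\C^N$ without zeros, set
\[
 d_H(\zeta,z)=\Bigl(|\zeta-z|^2+\frac{|H(\zeta)-H(z)|^2}{|H(z)|^2}\Bigr)^{1/2}.
\]
In the next lemma forms are scalar and norms are Euclidean.

\begin{lemma}\label{lem:kernel}
Let $R\ge\lambda\ge1$ and $e^{-\lambda}\le\epsilon\le1/10$. Let
$H:\C^n\to\C^N$ be a polynomial map of degree at most $\lambda$ with
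$1\le|H|\le e^\lambda$ on $B_3$. There are a linear operator $T$ of degree
$-1$ from smooth $(0,\bullet)$-forms on $B_2$ to smooth forms with compact
support in $B_2$, and a subspace $W$ of codimension at most
$C_n\epsilon^{-2n-2N}R^{6n+1}$, such that for $z\in\ball$,
\[
 |Tu(z)|\le e^{C_n\lambda}\sup_{d_H(\zeta,z)\le3\epsilon}|u(\zeta)|,
 \qquad
 |Au(z)|\le e^{-R}\sup_{d_H(\zeta,z)\le3\epsilon}|u(\zeta)|\quad(u\in W).
\]
Here $A=\id-\db T-T\db$, and the first inequality holds for all $u$.
\end{lemma}

\begin{proof}
\proofstep{1}{Cut off a Koppelman kernel}
Put $H_{aj}(\zeta,z)=\int_0^1\partial_jH_a(z+t(\zeta-z))\,dt$ and
\[
 \varsigma=\sum_j\varsigma_j\,d\zeta_j,\qquad
 \varsigma_j=\bar\zeta_j-\bar z_j
 +|H(z)|^{-2}\sum_a\overline{\bigl(H_a(\zeta)-H_a(z)\bigr)}\,H_{aj}(\zeta,z).
\]
Then $\Phi:=\sum_j\varsigma_j(\zeta_j-z_j)$ equals $d_H(\zeta,z)^2$. On
$B_2\times B_2$ we have $\Phi\ge|\zeta-z|^2$,
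$|\varsigma|\le e^{C_n\lambda}|\zeta-z|$ and
$|\db\varsigma|\le e^{C_n\lambda}$, where $\db$ acts in both variables.
Consider
\[
 \mathcal K=(2\pi i)^{-n}\,\Phi^{-n}\,\varsigma\wedge(\db\varsigma)^{n-1}.
\]
For a smooth section $\varsigma$ with these bounds, Koppelman's formula
\cite[\S1]{BA82} states that $\db\mathcal K$ is, up to sign, the component
of degree $n$ in $d\zeta$ of the current of integration on the diagonal.

Fix a function $\chi$ of Gevrey class $2$ on $\R$, equal to one on
$(-\infty,1/4]$ and to zero on $[1/2,\infty)$. Fix also
$\chi_0\in C_c^\infty(B_{3/2})$ equal to one near $\ball$. Define
\[
 Tu(z)=\pm\chi_0(z)\int_\zeta\chi(\Phi/\epsilon^2)\,\mathcal K\wedge u(\zeta).
\]
The kernel is bounded by $e^{C_n\lambda}|\zeta-z|^{1-2n}$, which gives the
estimate for $T$. After the substitution $\zeta=z+v$, each $z$-derivative
of the kernel is $O(|v|^{1-2n})$, so $Tu$ is smooth. With the appropriate
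signs, Koppelman's formula gives for $z\in\ball$
\begin{equation}\label{eq:remainder}
 Au(z)=\pm(2\pi i)^{-n}\epsilon^{-2n-2}
 \int_\zeta\psi(\Phi/\epsilon^2)\,\Xi\wedge u(\zeta),
\end{equation}
where $\psi(t)=t^{-n}\chi'(t)$ and
$\Xi=\db\Phi\wedge\varsigma\wedge(\db\varsigma)^{n-1}$. For fixed $z$, the
function $\Phi$ and the coefficients of $\Xi$ are polynomials in
$(\zeta,\bar\zeta)$ of degree at most $C_n\lambda$, bounded by
$e^{C_n\lambda}$ on $B_2$.

\proofstep{2}{Impose moment conditions}
We can partition $\ball$ into at most $C_n\lambda\epsilon^{-2n-2N}$ sets $Q$
such that $d_H\le\epsilon$ on $Q\times Q$. To do so, first fix the integer
$j$ with $2^j\le|H|<2^{j+1}$, and then take the preimages of the cubes of a
grid under $z\mapsto(z,2^{-j}H(z))$. Let $Q^+$ be the open set of
$\zeta\in B_2$ such that $d_H(\zeta,\tilde z)<\epsilon$ for some
$\tilde z\in Q$. For $z\in Q$ the integrand of \eqref{eq:remainder} is
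supported in $Q^+$. For $z\in Q$ and $\zeta\in Q^+$ we have
\[
 d_H(\zeta,z)\le(1+\epsilon)\,d_H(\zeta,\tilde z)+d_H(\tilde z,z)\le3\epsilon .
\]

The even periodic function $\psi(\frac92(1+\cos t))$ is of Gevrey class
$2$, so its $j$-th Fourier coefficient is $O(e^{-c\sqrt j})$. Thus for each
$j\ge1$ there is a polynomial $\psi_j$ of degree at most $j$ with
$|\psi-\psi_j|\le C_ne^{-\sqrt j/C_n}$ on $[0,9]$. Replace $\psi$ by
$\psi_j$ in \eqref{eq:remainder}, integrating over $Q^+$. The error is at
most $e^{C_n\lambda-\sqrt j/C_n}\sup_{Q^+}|u|$. For some $j\le C_nR^2$ this
is at most $e^{-R}\sup_{Q^+}|u|$. The new kernel is a polynomial in
$(\zeta,\bar\zeta)$ of degree at most $C_nR^3$. Let $W$ consist of the forms
whose coefficients are orthogonal, on every $Q^+$, to all polynomials of
this degree. These are at most $C_nR^{6n}$ conditions for each $Q$, and the
new integral vanishes for $u\in W$.
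\end{proof}

\subsection{Composition over an ordered cover}

Let $(\chi_i)$ be a finite ordered family of smooth functions on $X$. For
$I=(i_0,\ldots,i_a)$, consider the Dolbeault version of Whitney's
elementary form \cite{Whi57},
\[
 \varphi_I=a!\sum_{l=0}^a(-1)^l\chi_{i_l}\,
 \db\chi_{i_0}\wedge\cdots\wedge\widehat{\db\chi_{i_l}}\wedge\cdots\wedge\db\chi_{i_a}.
\]
It is alternating in $I$ and vanishes for $a>n$.

\begin{lemma}\label{lem:composition}
Let $T_i$ be homotopies with remainders $A_i$. Put
\begin{equation}\label{eq:glued-T}
 Tu=\sum_{a=0}^n(-1)^{a(a-1)/2}\sum_{i_0<\cdots<i_a}
 \varphi_I\wedge T_{i_0}\cdots T_{i_a}u .
\end{equation}
On any open set where $\sum_i\chi_i=1$, the remainder of $T$ is given by
\begin{equation}\label{eq:glued-A}
 Au=\sum_{a=0}^n\ \sum_{i_0<\cdots<i_a}\ \sum_{l=0}^a\pm\,\varphi_I\wedge
 T_{i_0}\cdots T_{i_{l-1}}A_{i_l}T_{i_{l+1}}\cdots T_{i_a}u .
\end{equation}
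\end{lemma}

\begin{proof}
Write $T_I=T_{i_0}\cdots T_{i_a}$, with $T_\varnothing=\id$. Let $A_{I,l}$
be the product in which $T_{i_l}$ is replaced by $A_{i_l}$. The graded
commutator with $\db$ satisfies
\[
 [\db,\varphi_I\wedge T_I]=\db\varphi_I\wedge T_I
 +(-1)^a\varphi_I\wedge\sum_l(-1)^l\bigl(T_{I\setminus i_l}-A_{I,l}\bigr).
\]
Where $\sum_j\chi_j=1$, we have
$\db\varphi_I=(a+1)!\,\db\chi_{i_0}\wedge\cdots\wedge\db\chi_{i_a}
=\sum_j\varphi_{(j,I)}$. Hence, for $a\ge1$ and with sums over increasing
tuples,
\[
 \sum_{|I|=a}\db\varphi_I\wedge T_I
 =\sum_{|I|=a+1}\varphi_I\wedge\sum_l(-1)^lT_{I\setminus i_l}.
\]
With the signs of \eqref{eq:glued-T} these terms cancel in $[\db,T]$. What
is left is $\sum_i\chi_i\id=\id$ and the terms containing some $A_{I,l}$.
\end{proof}

\section{Metric bounds on the terminal charts}\label{sec:metric}

We now assume the hypotheses of Theorem~\ref{thm:uniform} with $r\ge1$. Put
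$F=E\otimes M$, with a fixed smooth metric on $E$. Define the absolute
constants
\begin{equation}\label{eq:Lambda}
 \kappa=2c_0^{-2r},\qquad\Lambda_0=2(n+1)^{2n+2N},\qquad
 \Lambda=\kappa^{2n}\Lambda_0 ,
\end{equation}
and fix the number $\eta$ and the list given by Proposition~\ref{prop:tree}
for this $\Lambda$. In this section and the next, $C$ and $c$ denote
positive constants which may depend on these choices and on $X$ and $E$.
They are independent of $M,\theta,\beta,p,p_0$ and of the vertex under
consideration.

\subsection{The global tree}

Fix a small $c_1>0$ and put $t_0=c_1p_0^{-1/2}$. Take a maximal
$(t_0/10)$-separated set in $(X,\omega)$. At each of its points, make an
affine change of the coordinates of a fixed finite atlas so that the point
is the origin and $t_0^{-2}\omega$ is the Euclidean metric there. Let
$\gamma_i:B_4\to X$ be the resulting charts and $V_i=\gamma_i(B_{1/2})$. For
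small $c_1$ they form a subdivision of $X$ by at most $Cp_0^n$ charts. Each
$V_i$ meets at most $C$ others, and the $\chi_i$ can be chosen with bounded
derivatives in these charts.

From now on we replace $(\omega,\theta,p)$ by
$(t_0^{-2}\omega,\ p_0\theta,\ p/p_0)$. Thus $p\ge1$, and we have to prove
\begin{equation}\label{eq:goal}
 h^q(X,F)\le Cp_0^np^r .
\end{equation}
In each chart $\gamma_i$, the metric $\omega$ is uniformly comparable to the
Euclidean one and has bounded first derivatives, and
$\Theta_{M,h}-p\theta$ is bounded. For small $c_1$ we also have
$\|\gamma_i^*\theta\|_{C^k(B_3)}\le C_1$.

Form a tree with root $X$, of depth zero and multiplicity one. Its children
are the charts $\gamma_i$, with scale one. Below each child attach the tree
of Proposition~\ref{prop:tree} for $\gamma_i^*\theta$. Depths and
multiplicities are now counted from $X$, and $\gamma_\nu$ is a chart in $X$.
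Put $\eta_m=\eta\kappa^{-m}$. A vertex of depth $m\ge1$ is called
\emph{flat} if $p\tau_\nu^2\le1$. It is called \emph{regular} if it is not
flat and $|\theta_\nu^r|\ge\eta_m$ on $B_3$. Cut each branch at its first
flat or regular vertex. By (ii), and because scales decrease geometrically,
every branch is cut and the resulting tree is finite. Since the list is
finite, all its vertices of positive depth satisfy $p\tau_\nu^2\ge c$.

We add two levels below each regular vertex $\nu$, of depth $m$ say. First
subdivide by round charts of radius and scale $t=c\eta_m$. Rotate each of
them so that, for the corresponding vertex $\nu'$, the kernel of
$\theta_{\nu'}$ at the origin is $\C^{n-r}\times\{0\}$. The coefficients of
$\theta_{\nu'}$ are bounded, and their first derivatives are $O(t)$ on
$B_4$. Let $\mathsf B(z)$ be the $r\times r$ block of coefficients in the
variables $z''$. Then $|\det\mathsf B(0)|\ge\eta_m/C_n$. If $c$ is small, it
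follows that on $B_4$
\begin{equation}\label{eq:regular}
 \|\mathsf B^{-1}\|\le C/\eta_m,\qquad
 \bigl|d\log|\det\mathsf B|\bigr|\le1,\qquad
 \ker\theta_{\nu'}=\{\xi''=P(z)\xi'\},
\end{equation}
where $P$ is a smooth matrix function with $\|P\|,\|dP\|\le1/100$.

Integrate $dz''=P\,dz'$ along rays in $z'$ and use Gronwall's inequality.
For $|y|<2$, the leaf through $(0,y)$ contains the graph of a holomorphic
map on $\{|z'|<2\}$, and this map is $2$-Lipschitz in $y$. Each
$x\in B_{3/2}$ lies on one of these graphs, whose parameter $y(x)$ is smooth
with $\|dy\|\le2$. With $s=2y$ we obtain a family of graphs for $\ball$ with
$2r$ parameters. We subdivide $\nu'$ by Lemma~\ref{lem:tubes}, with
\begin{equation}\label{eq:width}
 \ell=\rho/2,\qquad\delta=\ell\,(p\tau_\nu^2)^{-1/2}.
\end{equation}
The resulting vertices are called \emph{tube vertices}. They need no scale.

The terminal vertices of the final tree are the flat vertices and the tube
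vertices. Below a regular vertex $\nu$ there are at most
$C\kappa^{2nm_\nu}(p\tau_\nu^2)^r$ tube vertices, each of multiplicity at
most $C\mu_\nu$. At a flat vertex, $1\le C(p\tau_\nu^2)^r$. Thus (iii) and
\eqref{eq:Lambda} give
\begin{equation}\label{eq:count}
 \sum_{\nu\ \mathrm{terminal}}\Lambda_0^{m_\nu}\mu_\nu\le Cp_0^np^r .
\end{equation}
At a vertex of depth $m\ge1$ other than a tube vertex, \eqref{eq:scaled}
gives
\begin{equation}\label{eq:distortion}
 c\,c_0^m\tau_\nu|\xi|\le|d\gamma_\nu(\xi)|_\omega\le C2^{-m}|\xi|,\qquad
 e^{-Cm}\le\tau_\nu\le2^{1-m}.
\end{equation}
At a tube vertex of depth $m$ the upper bound for $d\gamma_\nu$ still holds,
and
\begin{equation}\label{eq:delta}
 cp^{-1/2}\le\delta\le e^{Cm}p^{-1/2}.
\end{equation}
We write $K_\nu=\gamma_\nu(\ball)$, and $K_\nu=X$ at the root. The sets $V_i$
and the functions $\chi_i$ of the subdivision at $\nu$ are transported to $X$
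by $\gamma_\nu$. At most $C$ of these sets contain any given point.

\subsection{Norms}

We measure $F$-valued forms with the metric of $F$ and the Hermitian metric
\[
 |\xi|_p^2=|\xi|_\omega^2+p\,|\iota_\xi\theta|_\omega^2
\]
on $T^{1,0}X$. In the case of constant rank, it is equivalent to the
anisotropic metric used for Bouche's inequalities \cite{Bou91,Wan17}.

\begin{lemma}\label{lem:norms}
Let $\nu$ have depth $m$.
\begin{enumerate}
\item[(a)] If $\nu$ is not terminal, then $|\db\chi_i|_p\le e^{C(m+1)}$ on
$K_\nu$ for the functions $\chi_i$ of its subdivision.
\item[(b)] If $\nu$ is terminal, then
$e^{-Cm}|\xi|\le|d\gamma_\nu(\xi)|_p\le e^{Cm}|\xi|$ on $B_2$. Moreover
$\gamma_\nu^*F$ has a holomorphic frame on $B_2$ in which its metric lies
between $C^{-1}$ and $C$ times the standard one.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the parent $\nu'$ of a tube vertex. By \eqref{eq:regular},
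\eqref{eq:distortion} and \eqref{eq:delta}, the norm
$|d\gamma_{\nu'}(\xi)|_p$ agrees up to a factor $e^{Cm}$ with
\begin{equation}\label{eq:adapted}
 |\xi|+\delta^{-1}|\xi''-P(z)\xi'| .
\end{equation}
Since $ds$ vanishes on $\ker\theta_{\nu'}$, we have
$|ds(\xi)|\le C|\xi''-P\xi'|$. So \eqref{eq:tube-bounds} gives (a) at
$\nu'$. On the image of a tube $f$ around the graph of $g$ we have
$\|P(z)-dg(z')\|\le C\delta$. Hence \eqref{eq:adapted} is comparable there
to $|df^{-1}(\xi)|$, which gives the first assertion of (b) at tube vertices.
At the other vertices, (a) follows from \eqref{eq:distortion} and
$|\xi|_p\ge|\xi|_\omega$. At a flat vertex $p\le\tau_\nu^{-2}\le e^{Cm}$,
and \eqref{eq:distortion} gives the first assertion of (b).

For the frame it suffices to find a bounded potential of
$\gamma_\nu^*\Theta_{M,h}$ on $B_2$. The closed form
$\gamma_\nu^*(\Theta_{M,h}-p\theta)$ is bounded on $B_3$, and at a flat
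vertex so is $p\gamma_\nu^*\theta$. To these forms we apply
\eqref{eq:potential}. At a tube vertex, let $\phi$ be a potential of
$\theta_{\nu'}$ with bounded $C^2(B_2)$ norm. For $x$ in the core and
$v\in\C^r$ with $|v|\le4\delta$,
\[
 \phi(x+(0,v))=\phi(x)
 +2\Rea\sum_j\frac{\partial\phi}{\partial z''_j}(x)\,v_j+O(\delta^2).
\]
The core lies in a leaf, so the first two terms on the right are
pluriharmonic in $(x,v)$. Thus $p\gamma_\nu^*\theta$ has a potential of size
$O(p\tau_{\nu'}^2\delta^2)$, which is bounded by \eqref{eq:width}.
\end{proof}

\subsection{A function that measures depth}

Put $J=|\theta^r|_\omega$. This function is uniformly Lipschitz in the
charts of depth one. For a small constant $\varepsilon_0>0$, define
\[
 w=1+\log^+\min\bigl\{1/J,\ p^{\varepsilon_0\log2}\bigr\}.
\]

\begin{lemma}\label{lem:weight}
If $\varepsilon_0$ is small enough, the following holds at every vertex $\nu$
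of depth $m\ge1$.
\begin{enumerate}
\item[(a)] We have $m\le Cw$ on $K_\nu$. If $\nu$ is terminal, then also
$w\le Cm$ on $K_\nu$.
\item[(b)] If $\nu$ is terminal, there is a polynomial map $H:\C^n\to\C^N$ of
degree at most $Cm$, with $1\le|H|\le e^{Cm}$ on $B_3$, such that
\[
 |w(\gamma_\nu(\zeta))-w(\gamma_\nu(z))|
 \le C\,d_H(\zeta,z)+\tfrac12(n+1)^{-m}
\]
for all $z,\zeta\in B_2$ with $d_H(\zeta,z)\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\proofstep{1}{Compare $w$ with the depth}
We prove (a) for any fixed $\varepsilon_0$. For the first inequality we may
assume $m\ge4$. The ancestor $\hat\nu$ of depth $m-3$ is neither flat nor
regular. Since it is not flat, $p\ge c4^m$. Since it is not regular,
$|\theta_{\hat\nu}^r|<\eta_{m-3}$ at some point of $B_3$. By
\eqref{eq:distortion} we have
$|\theta_{\hat\nu}^r|\ge c\,c_0^{2rm}J\circ\gamma_{\hat\nu}$, so the choice
of $\kappa$ gives $J\le C2^{-m}$ at the image of that point. The function
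$J\circ\gamma_{\hat\nu}$ is $C2^{-m}$-Lipschitz on $B_3$. Hence
$J\le C2^{-m}$ on $\gamma_{\hat\nu}(B_3)\supset K_\nu$, and $m\le Cw$ there.
For the second inequality, note that $p\le e^{Cm}$ at a flat vertex, and that
$J\ge e^{-Cm}$ on the image of the chart of a tube vertex.

\proofstep{2}{Treat the deep vertices}
Suppose $m\ge\varepsilon_0\log p$. As a function of $J$, the quantity $w$
is Lipschitz with constant $p^{\varepsilon_0\log2}\le2^m$. The function
$J\circ\gamma_\nu$ is $C2^{-m}$-Lipschitz. So (b) holds with $H$ a constant
unit vector.

\proofstep{3}{Treat the remaining vertices}
Suppose $m<\varepsilon_0\log p$. The constants in \eqref{eq:distortion},
\eqref{eq:delta} and the bound $J\ge e^{-Cm}$ do not depend on
$\varepsilon_0$. For small $\varepsilon_0$ the vertex cannot be flat, so it
is a tube vertex, and $\delta\le\exp(Cm-m/(2\varepsilon_0))$. Since $w$ is a
$1$-Lipschitz function of $\log J$, it suffices to estimate
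$\log J\circ\gamma_\nu$. We have
$|J(\gamma_\nu(z))-J(\gamma_\nu(z',0))|\le C\delta$. For small
$\varepsilon_0$ this gives
\begin{equation}\label{eq:to-core}
 |\log J(\gamma_\nu(z))-\log J(\gamma_\nu(z',0))|\le\tfrac18(n+1)^{-m}.
\end{equation}

In the coordinates of the parent $\nu'$, the core is a graph $z''=g(z')$
tangent to $\ker\theta_{\nu'}$. At its points,
\[
 \theta_{\nu'}^r=r!\,(\det\mathsf B)\ i^{r^2}\alpha\wedge\bar\alpha,\qquad
 \alpha=\bigwedge_{j=1}^rd\bigl(z''_j-g_j(z')\bigr).
\]
The form $\alpha$ is holomorphic. Transport it to the coordinates of the
ancestor of depth one, and let $H_0(z)\in\C^N$ be its vector of coefficients
at the point $\gamma_\nu(z',0)$. Then $H_0$ is holomorphic on $B_4$, and
$e^{-Cm}\le|H_0|\le e^{Cm}$ by \eqref{eq:distortion}. Up to a factor
independent of $z'$, the number $J(\gamma_\nu(z',0))$ is $|\det\mathsf B|$
times the squared norm of $H_0$ for the Hermitian form induced by $\omega$.
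That form is uniformly positive and uniformly Lipschitz. With
\eqref{eq:regular} we obtain
\begin{equation}\label{eq:on-core}
 |\log J(\gamma_\nu(\zeta',0))-\log J(\gamma_\nu(z',0))|
 \le C\,d_{H_0}(\zeta,z)\qquad\text{if }d_{H_0}(\zeta,z)\le3/4 .
\end{equation}
Multiply $H_0$ by a constant so that $2\le|H_0|\le e^{Cm}$. This does not
change $d_{H_0}$. By Cauchy's inequalities, for any fixed $c>0$ a Taylor
polynomial $H$ of $H_0$ of degree $O(m)$ satisfies
$|H-H_0|\le c(n+1)^{-m}$ on $B_3$. For small $c$, (b) now follows from
\eqref{eq:to-core} and \eqref{eq:on-core}.
\end{proof}

\section{Counting linear conditions}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
If $r=0$, then $\theta=0$, and we apply the case $r=1$ with $p=p_0$. So let
$r\ge1$, and keep the notation of Section~\ref{sec:metric}. For a vertex
$\nu$ of depth $m\ge1$ and $x\in K_\nu$, put
\[
 \cN_\nu(x)=\bigl\{y\in\gamma_\nu(B_2):
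 |\gamma_\nu^{-1}(y)-\gamma_\nu^{-1}(x)|\le\rho,\
 |w(y)-w(x)|\le(n+1)^{-m}\bigr\}.
\]
At the root put $\cN_\nu(x)=X$. For each vertex we define a homotopy $T_\nu$
on $\Omega^\bullet$, with remainder $A_\nu$, and a subspace $W_\nu$. The
subspaces depend on a large constant $S$, which is chosen in Step~4. Except
for $C_S$, the constants below do not depend on $S$.

\proofstep{1}{Define the operators}
Let $\nu$ be terminal, of depth $m$. Apply Lemma~\ref{lem:kernel} to each
component in the frame of Lemma~\ref{lem:norms}(b). We use the map $H$ of
Lemma~\ref{lem:weight}(b) and the parameters
\[
 \epsilon=c(n+1)^{-m},\qquad\lambda=Cm,\qquad R=Sm^{n+2}.
\]
Here $c$ is so small that $d_H(\zeta,z)\le3\epsilon$ implies
$\gamma_\nu(\zeta)\in\cN_\nu(\gamma_\nu(z))$. Restricting the input to
$\gamma_\nu(B_2)$ and extending the output by zero, we obtain $T_\nu$ and
$W_\nu$. For $x\in K_\nu$ they satisfy
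\begin{equation}\label{eq:terminal}
 |T_\nu u(x)|\le e^{Cm}\sup_{\cN_\nu(x)}|u|,\qquad
 |A_\nu u(x)|\le e^{Cm-Sm^{n+2}}\sup_{\cN_\nu(x)}|u|\quad(u\in W_\nu).
\end{equation}
Moreover
\[
 \codim W_\nu\le C(n+1)^{(2n+2N)m}(Sm^{n+2})^{6n+1}\le C_S\Lambda_0^m .
\]

If $\nu$ is not terminal, index its children by $i$ and define $T_\nu$ by
\eqref{eq:glued-T}. Then \eqref{eq:glued-A} holds near $K_\nu$. Let $W_\nu$
consist of the forms $u$ such that
\[
 T_{j_1}\cdots T_{j_a}u\in W_i
\]
for every child $i$ and every sequence $i<j_1<\cdots<j_a$, $a\ge0$, for which
all $V_{j_l}$ meet $V_i$. For a given $i$ there are $\mu_i$ such sequences.
Thus $\codim W_\nu\le\sum_i\mu_i\codim W_i$, where $\mu_i$ is the
multiplicity in the subdivision at $\nu$. Let $A$ and $W$ be the remainder
and the subspace at the root. By \eqref{eq:count},
\begin{equation}\label{eq:codim}
 \codim W\le C_S\sum_{\nu\ \mathrm{terminal}}\Lambda_0^{m_\nu}\mu_\nu
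 \le C_S\,Cp_0^np^r .
\end{equation}

\proofstep{2}{Follow the points in a product}
Fix a real number $b\ge1$ and put
\[
 K_\nu(b)=\{x\in K_\nu:|w(x)-b|\le1-(n+1)^{-m_\nu}\}.
\]
Let $\nu$ be a nonterminal vertex of depth $m$, and let $x\in K_\nu(b)$.
Suppose $\varphi_I(x)\ne0$, where $I=(i_0<\cdots<i_a)$ and $a\le n$. Then $x$
lies in all $V_{i_l}$. Put $x_0=x$, and choose successively any points
$x_{l+1}\in\cN_{i_l}(x_l)$. We claim that
\begin{equation}\label{eq:path}
 x_l\in K_{i_l}(b)\quad(0\le l\le a),\qquad x_{a+1}\in\cN_\nu(x).
\end{equation}
In each chart $\gamma_{i_j}$ the point $x_0$ lies in $B_{1/2}$. The move from
$x_l$ to $x_{l+1}$ has length at most $\rho$ in the chart $\gamma_{i_l}$. If
it stays in $B_1$, then by \eqref{eq:order} it has length at most $2\rho$ in
each chart $\gamma_{i_j}$ with $j>l$. Since $1/2+2(n+1)\rho=1$, induction
gives $x_l\in\gamma_{i_j}(B_{1/2+2l\rho})$ for all $j\ge l$, and
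the moves do stay in $B_1$. Each move changes $w$ by at most
$(n+1)^{-m-1}$. For $l\le n$ we therefore have
\[
 |w(x_l)-b|\le1-(n+1)^{-m}+n(n+1)^{-m-1}=1-(n+1)^{-m-1}.
\]
Finally, there are at most $n+1$ moves, and if $m\ge1$ each has length at
most $\rho^2$ in the chart $\gamma_\nu$. This proves \eqref{eq:path}.

\proofstep{3}{Estimate the norms}
By Lemma~\ref{lem:weight}(a), there is an integer $m_b\le Cb$ such that
$K_\nu(b)$ is empty when $m_\nu>m_b$. There is also $c_2>0$ such that, for
terminal $\nu$, the set $K_\nu(b)$ is empty unless $m_\nu\ge c_2b$. By
Lemma~\ref{lem:norms}(a) we can choose $\lambda_b\le Cb$ so that, at all
vertices of depth at most $m_b$, the number $e^{\lambda_b}$ bounds both the
factor $e^{Cm}$ in \eqref{eq:terminal} and $n+1$ times the sum of the
operator norms of $\varphi_I(x)\wedge{}$ for $x\in K_\nu$.

Put $j=m_b+1-m_\nu$. We claim that for $x\in K_\nu(b)$ and $u$ of degree $q$,
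\begin{align}
 |T_\nu u(x)|&\le\exp(\lambda_bj^q)\sup_{\cN_\nu(x)}|u|,\label{eq:T-bound}\\
 |A_\nu u(x)|&\le\exp\bigl(\lambda_bj^{n+1}-S(c_2b)^{n+2}\bigr)
 \sup_{\cN_\nu(x)}|u|\qquad(u\in W_\nu).\label{eq:A-bound}
\end{align}
At terminal vertices this is \eqref{eq:terminal}. Suppose it holds at the
children of $\nu$, with $j-1$ in place of $j$. By \eqref{eq:path} we may
apply these bounds successively, from left to right, to the factors of each
term of \eqref{eq:glued-T} and \eqref{eq:glued-A}. If $u\in W_\nu$, the input
of the factor $A_{i_l}$ lies in $W_{i_l}$, by the definition of $W_\nu$. Each
$T_i$ lowers the degree. In a nonzero term, the factors $T_i$ therefore act
in distinct degrees between $1$ and $q$. The claim now follows from
\[
 1+\sum_{d=1}^q(j-1)^d\le j^q,\qquad
 1+\sum_{d=1}^{n}(j-1)^d+(j-1)^{n+1}\le j^{n+1}.
\]

\proofstep{4}{Choose $S$}
Let $x\in X$ and take $b=w(x)$. At the root, \eqref{eq:A-bound} gives
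\[
 |Au(x)|\le\exp\bigl((C-Sc_2^{n+2})\,b^{n+2}\bigr)\sup_X|u|
\]
for $u\in W$ of degree $q$. Since $b\ge1$, we can fix $S$, independently of
$x$, $p$ and $p_0$, so that the exponential is at most $1/2$.
Lemma~\ref{lem:dimension} and \eqref{eq:codim} give \eqref{eq:goal}.
\end{proof}

By Lemma~\ref{lem:reduction}, this also completes the proof of
Theorem~\ref{thm:main}.

\begin{example}[The exponents are attained]\label{ex:sharp}
Let $X$ be a product of $n$ elliptic curves. On each factor choose a line
bundle of degree $1$ or $-1$, with exactly $q$ negative degrees. Let $L$ be
the tensor product of the pullbacks of the first $r$ of these bundles, and
$L'$ that of the remaining ones. Then $\crk(L)=r$, and the K\"unneth formula
gives $h^q(X,L^p\otimes L'^{\,p_0})=p^rp_0^{\,n-r}$. Taking $E=L'$ shows that
\eqref{eq:MMZ} cannot be improved in any degree.
\end{example}

\section{Metrics with analytic singularities}

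We pass to a log resolution and round down the divisor, as in
\cite[\S12]{Qin26}. The rounding changes the curvature by a bounded form,
which Theorem~\ref{thm:uniform} allows.

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
By \cite[Theorem~1.10]{BM97} there is a composition $\pi:Y\to X$ of blowups
with smooth centers such that $\mathcal J\OO_Y=\OO_Y(-\sum_ia_iD_i)$, where
$\sum_iD_i$ has simple normal crossings. Put
$D_p=\sum_i\lfloor pca_i\rfloor D_i$ and $K_{Y/X}=K_Y\otimes\pi^*K_X^{-1}$.
The change of variables formula and the local vanishing theorem for
multiplier ideals state that
\[
 \pi_*\bigl(K_{Y/X}(-D_p)\bigr)=\mathcal I(h^{\otimes p}),\qquad
 R^j\pi_*\bigl(K_{Y/X}(-D_p)\bigr)=0\quad(j>0);
\]
see \cite[\S2.3.2]{MM07} and \cite[Corollary~1.5]{Mat22}. Both assertions are
local on $X$ and involve only the plurisubharmonic weight
$pc\log\sum_j|f_j|^2$. So they need no positivity of $h$. With
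$M_p=\pi^*L^p(-D_p)$, the projection formula and the Leray spectral sequence
give
\[
 H^q\bigl(X,E\otimes L^p\otimes\mathcal I(h^{\otimes p})\bigr)
 \simeq H^q(Y,\pi^*E\otimes K_{Y/X}\otimes M_p).
\]

By the Poincar\'e--Lelong formula, the curvature current of $\pi^*h$ is the
sum of a smooth closed form $\theta$ and a current supported on
$\bigcup_iD_i$. On a dense open set $\theta=\pi^*\Theta_{L,h}$, so $\theta$
has rank at most $b$ everywhere. Let $\Theta_i$ be the curvature of a smooth
metric on $\OO_Y(D_i)$. Then $\pi^*L$ has a smooth metric with curvature
$\theta+\sum_ica_i\Theta_i$, and $M_p$ has one with curvature
\[
 p\,\theta+\sum_i\bigl(pca_i-\lfloor pca_i\rfloor\bigr)\Theta_i .
\]
The sum is bounded independently of $p$. Theorem~\ref{thm:uniform}, applied
on $Y$ to the fixed bundle $\pi^*E\otimes K_{Y/X}$ with $p_0$ a constant,
gives the bound $O(p^b)$.
\end{proof}

\begin{thebibliography}{CSWZ26}

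\bibitem[BA82]{BA82} B.~Berndtsson and M.~Andersson,
\emph{Henkin--Ramirez formulas with weight factors},
Ann. Inst. Fourier \textbf{32} (1982), no.~3, 91--110.

\bibitem[Ber02]{Ber02} B.~Berndtsson,
\emph{An eigenvalue estimate for the $\bar\partial$-Laplacian},
J. Differential Geom. \textbf{60} (2002), 295--313.

\bibitem[BK77]{BK77} E.~Bedford and M.~Kalka,
\emph{Foliations and complex Monge--Amp\`ere equations},
Comm. Pure Appl. Math. \textbf{30} (1977), 543--571.

\bibitem[BM97]{BM97} E.~Bierstone and P.~D.~Milman,
\emph{Canonical desingularization in characteristic zero by blowing up the
maximum strata of a local invariant},
Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[Bou91]{Bou91} T.~Bouche,
\emph{Sur les in\'egalit\'es de Morse holomorphes lorsque la courbure du
fibr\'e en droites est d\'eg\'en\'er\'ee},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{18} (1991), 501--523.

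\bibitem[Cal53]{Cal53} E.~Calabi,
\emph{Isometric imbedding of complex manifolds},
Ann. of Math. (2) \textbf{58} (1953), 1--23.

\bibitem[CS53]{CS53} H.~Cartan and J.-P.~Serre,
\emph{Un th\'eor\`eme de finitude concernant les vari\'et\'es analytiques
compactes}, C. R. Acad. Sci. Paris \textbf{237} (1953), 128--130.

\bibitem[CSWZ26]{CSWZ26} H.~Chen, G.~Shao, W.~Wang and X.~Zhou,
\emph{Cohomology growth for pseudoeffective line bundles on compact K\"ahler
manifolds}, preprint (2026), arXiv:2611.33601.

\bibitem[Dem85]{Dem85} J.-P.~Demailly,
\emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la
$d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), no.~4, 189--229.

\bibitem[Mat22]{Mat22} S.~Matsumura,
\emph{Injectivity theorems with multiplier ideal sheaves for higher direct
images under K\"ahler morphisms}, Algebr. Geom. \textbf{9} (2022), 122--158.

\bibitem[MM07]{MM07} X.~Ma and G.~Marinescu,
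\emph{Holomorphic Morse inequalities and Bergman kernels},
Progress in Mathematics, vol.~254, Birkh\"auser, Basel, 2007.

\bibitem[MMZ15]{MMZ15} X.~Ma, G.~Marinescu and S.~Zelditch,
\emph{Scaling asymptotics of heat kernels of line bundles},
Contemp. Math. \textbf{644} (2015), 175--202.

\bibitem[Qin26]{Qin26} X.~Qin,
\emph{Curvature rank, numerical dimension, and cohomology growth},
preprint (2026), arXiv:2610.09295.

\bibitem[Ros68]{Ros68} H.~Rossi,
\emph{Picard variety of an isolated singular point},
Rice Univ. Studies \textbf{54} (1968), no.~4, 63--73.

\bibitem[Sar42]{Sar42} A.~Sard,
\emph{The measure of the critical values of differentiable maps},
Bull. Amer. Math. Soc. \textbf{48} (1942), 883--890.

\bibitem[Wan17]{Wan17} Z.~Wang,
\emph{Local Demailly--Bouche's holomorphic Morse inequalities},
Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{12} (2017), 339--360.

\bibitem[Whi57]{Whi57} H.~Whitney,
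\emph{Geometric integration theory}, Princeton University Press, 1957.

\bibitem[Yom87]{Yom87} Y.~Yomdin,
\emph{Volume growth and entropy},
Israel J. Math. \textbf{57} (1987), 285--300.

\end{thebibliography}

\end{document}
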